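\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\rn{\er^n}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}:\ }

\title[Sharp exponents for limits of bi-Sobolev homeomorphisms]{Sharp exponents for invertibility and differentiability of weak limits of bi-Sobolev homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

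\begin{document}

\begin{abstract}
Let $f_k$ be homeomorphisms between two bounded domains in $\rn$ such that $f_k\wto f$ in $W^{1,q}$ and $f_k^{-1}\wto h$ in $W^{1,p}$. We show that if $\lfloor p\rfloor+\lfloor q\rfloor\ge n-1$, then $h(f(x))=x$ a.e.\ on $\{J_f\neq0\}$ and $f(h(y))=y$ a.e.\ on $\{J_h\ne0\}$. For finitely many pairs $(p,q)$, which occur only when $n\ge5$, we also assume that each $f_k$ or its inverse is locally H\"older continuous. If $\lfloor p\rfloor+\lfloor q\rfloor\le n-2$, both identities can fail almost everywhere, even when all the mappings are bi-Lipschitz. We also prove that a bound on $Df_k^{-1}$ in $L^{n-1,1}$ alone makes both limits differentiable almost everywhere. These results improve a theorem of Dole\v{z}alov\'a and Molchanova, who assumed $q=n-1$, $p>n-1$ and positive Jacobians.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega$ and $\Omega'$ are bounded domains in $\rn$, $n\ge2$. By the theorems of Cesari \cite{Ces} and Calder\'on \cite{Cal}, every $f\in W^{1,p}(\Omega,\rn)$ with $p>n$ has a representative that is differentiable a.e. Less is needed for homeomorphisms: $p=1$ suffices in the plane \cite{GL}, and in higher dimensions it is enough that $p>n-1$ \cite{Vai}, or that $|Df|$ lies in the Lorentz space $L^{n-1,1}$ \cite{Onn00}. The exponent $n-1$ is too small for $n\geq 3$. Indeed, \cite[Example 5.2]{CHM} exhibits a nowhere differentiable homeomorphism with positive Jacobian which belongs to $W^{1,n-1}$ together with its inverse.

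Variational problems of Nonlinear Elasticity lead to weak limits of homeomorphisms, for which invertibility is also in question. A weak $W^{1,q}$-limit with positive Jacobian is injective a.e.\ when $q>n-1$, as follows from the (INV) condition of M\"uller and Spector \cite{MS}; see also \cite{BHM}. Smaller exponents are reached through the linking number, which Hencl and Mal\'y \cite{HM} used to study the sign of the Jacobian. For $q>\lfloor n/2\rfloor$, or $q\ge1$ and $n\le3$, Hencl and Onninen \cite{HO} proved that weak limits of sense-preserving homeomorphisms have nonnegative Jacobian. In the same range, Bouchala, Hencl, and Zhu \cite{BHZ} proved that limits with positive Jacobian are injective a.e., and Campbell, Dole\v{z}alov\'a, and Hencl \cite{CDH} localized this to the set $\{J_f>0\}$. Goldstein and Haj\l asz \cite{GH} treated the sign of the Jacobian of a single bi-Sobolev homeomorphism at $q=\lfloor n/2\rfloor$. For limits under distortion bounds see \cite{VP}, and for the $BV$ setting see \cite{Pet}.

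Injectivity of the limit does not identify its inverse with the limit of the inverses. This identification was obtained by Dole\v{z}alov\'a and Molchanova \cite[Theorem 1.1]{DM}. They take homeomorphisms $f_k$ of $\overline\Omega$ onto $\overline{\Omega'}$ such that
\begin{equation}\label{eq:conv}
 f_k\wto f\ \text{ in } W^{1,q}(\Omega,\rn),\qquad f_k^{-1}\wto h\ \text{ in } W^{1,p}(\Omega',\rn),
\end{equation}
with $q=n-1$ and $p>n-1$, and suppose that $J_{f_k}$, $J_f$, and $J_h$ are positive a.e. Their conclusion is that $h\circ f=\id$ and $f\circ h=\id$ a.e., and that $f$ and $h$ are differentiable a.e.

We find the sharp range of exponents for each of these two conclusions, and we remove the assumptions on the Jacobians. For a measurable mapping $f$, let $R_f$ be its \emph{regular set}, that is, the set of points where $f$ is approximately differentiable and the approximate derivative $Df$ is invertible. If $f$ is a Sobolev mapping, then $R_f=\{J_f\ne0\}$ up to a null set. We call $f\colon\Omega\to\rn$ and $h\colon\Omega'\to\rn$ an \emph{inverse pair} if
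\begin{align*}
 f(x)\in R_h\ \text{ and }\ h(f(x))=x&\qquad\text{for a.e. }x\in R_f,\\
 h(y)\in R_f\ \text{ and }\ f(h(y))=y&\qquad\text{for a.e. }y\in R_h.
\end{align*}
This notion does not depend on the representatives, by Lemma~\ref{lem:pieces}. The restriction to regular sets is natural: a Sobolev mapping $f$ sends almost all of $\{J_f=0\}$ into a null set, on which $h$ can be changed at will.

Our main result is the following theorem.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $p,q\in[1,\infty)$ satisfy
\begin{equation}\label{eq:range}
 \lfloor p\rfloor+\lfloor q\rfloor\ge n-1.
\end{equation}
Let $f_k$ be homeomorphisms of $\Omega$ onto $\Omega'$ satisfying \eqref{eq:conv}. If $p+q=n-1$ and $p,q\ge2$, assume in addition that for each $k$ one of the mappings $f_k$, $f_k^{-1}$ is locally H\"older continuous.

Then $f$ and $h$ form an inverse pair, and $Dh(f(x))=(Df(x))^{-1}$ for a.e.\ $x\in R_f$. If the $f_k$ are sense-preserving, then $J_f\ge0$ and $J_h\ge0$ a.e.
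\end{thm}

In particular, weak convergence in $W^{1,1}$ is enough in dimensions two and three. The additional assumption is void for $n\le4$. For $n\ge5$ it concerns $n-4$ pairs of integers, and it requires no uniformity in $k$. We do not know whether it can be dropped; the same assumption appears in \cite{GH} for a single homeomorphism. Theorem~\ref{thm:main} also gives injectivity a.e.\ on $R_f$ and the sign of $J_f$ in borderline cases not covered by \cite{BHZ,HO}, such as $n=4$, $q=2$, $p=1$. Those papers, on the other hand, assume nothing about the inverses.

Condition \eqref{eq:range} cannot be relaxed.

\begin{thm}\label{thm:example}
Let $p,q\in[1,\infty)$ satisfy $\lfloor p\rfloor+\lfloor q\rfloor\le n-2$, and let $\Omega=\Omega'=(-1,1)^n$. There are bi-Lipschitz homeomorphisms $f_k$ and $h$ of $\overline\Omega$ onto itself, equal to the identity on $\partial\Omega$ and with Jacobians positive a.e., such that \eqref{eq:conv} holds with $f=\id$, but $h(y)\ne y$ for every $y\in\Omega\setminus\{0\}$.
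\end{thm}

For differentiability, it suffices to control one of the two sequences.

\begin{thm}\label{thm:lorentz}
Let $n\ge2$ and let $f_k$ be homeomorphisms of $\Omega$ onto $\Omega'$ such that $f_k\to f$ in measure, $f_k^{-1}\wto h$ in $W^{1,n-1}(\Omega',\rn)$, and
\[
 \sup_k\|Df_k^{-1}\|_{L^{n-1,1}(\Omega')}<\infty.
\]
Then $f$ and $h$ have representatives that are differentiable a.e., and they form an inverse pair.
\end{thm}

In the Sobolev scale we obtain the following statement, which contains \cite[Theorem 1.1]{DM}.

\begin{corollary}\label{cor:sobolev}
Let $p,q\in[1,\infty)$, and suppose that $n=2$ or $\max\{p,q\}>n-1$. Let $f_k$ be homeomorphisms of $\Omega$ onto $\Omega'$ satisfying \eqref{eq:conv}. Then $f$ and $h$ have representatives that are differentiable a.e. Moreover, $h(f(x))=x$ a.e.\ on $\{J_f\ne0\}$ and $f(h(y))=y$ a.e.\ on $\{J_h\ne0\}$.
\end{corollary}

For all other exponents differentiability fails already for a constant sequence, by the example from \cite{CHM}.

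The proof in \cite{DM} relies on the (INV) condition, which is not available in our range. We replace it by an integration by parts formula that splits the derivatives between a homeomorphism and its inverse (Proposition~\ref{prop:parts}). This is an averaged form of the invariance of the linking number; the use of complementary exponents for the two mappings is taken from \cite{GH}. At integer exponents the minors in the formula may concentrate as $k\to\infty$. The resulting defect measures are analogues of the vertical parts of Cartesian currents \cite{GMS}. We show that they do not charge the graph of $f$ over $R_f$, so they disappear after a blow-up.

\section{Preliminaries}

We write $B(x,r)$ for the open ball, $Q(x,r)=x+(-r,r)^n$ for the open cube, and $\osc_A u$ for the diameter of $u(A)$. The constant $C$ may change from line to line. A homeomorphism between domains has \emph{orientation} $\kappa=1$ if it is sense-preserving, and $\kappa=-1$ otherwise. For the properties of the Brouwer degree we refer to \cite{FG}.

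\subsection{Regular sets and densities}
A compact set $E\subset R_f$ is called a \emph{regular piece} of $f$ if there is a $C^1$-diffeomorphism $g$, defined on a neighbourhood of $E$, such that $f=g$ and $Df=Dg$ on $E$.

\begin{lemma}\label{lem:pieces}
Let $f\colon\Omega\to\rn$ be measurable. Then countably many regular pieces cover almost all of $R_f$. In particular, $|R_f\cap f^{-1}(N)|=0$ whenever $|N|=0$.
\end{lemma}

\begin{proof}
By \cite[3.1.4, 3.1.8, 3.1.16]{Fed}, the set $R_f$ is measurable, and $f$ agrees with some $g\in C^1(\rn,\rn)$ on $R_f$ outside a set of arbitrarily small measure. We have $Df=Dg$ a.e.\ on $\{f=g\}$. It remains to use the inverse function theorem and the inner regularity of Lebesgue measure.
\end{proof}

If $\mu$ is a finite Borel measure on $\er^{2n}$ and $\Gamma$ is a Borel set with $\mu(\Gamma)=0$, then $\mu(B(z,r))=o(r^n)$ as $r\to0$ for $\cH^n$-a.e.\ $z\in\Gamma$; see \cite[Theorem 2.56]{AFP}. Projections preserve $\cH^n$-null sets. Hence, for a regular piece $E$ and its graph $\Gamma_E=\{(x,f(x)):x\in E\}$,
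\begin{equation}\label{eq:density}
 \mu(\Gamma_E)=0\quad\Longrightarrow\quad \mu\bigl(B((x,f(x)),r)\bigr)=o(r^n)\ \text{ for a.e. }x\in E.
\end{equation}

\subsection{Differential forms}
Let $\cD^j(U)$ be the space of smooth $j$-forms $\tau=\sum_I\tau_I\,dy_I$ with compact support in an open set $U\subset\rn$. Here $I=(i_1<\dots<i_j)$, and forms are extended by zero outside $U$. For a mapping $u$ of class $W^{1,j}$ we put
\[
 u^*\tau=\sum_I(\tau_I\circ u)\,du_{i_1}\wedge\dots\wedge du_{i_j}=\sum_{I,J}(\tau_I\circ u)\,M_{IJ}(Du)\,dx_J,
\]
where $M_{IJ}$ are the minors of order $j$. We use the weak continuity of minors \cite[Theorem 8.20]{Dac}: if $j\geq 1$ and $u_i^k\wto u_i$ in $W^{1,j}(U)$ for $i=1,\dots,j$, then
\begin{equation}\label{eq:minors}
 du^k_1\wedge\dots\wedge du^k_j\to du_1\wedge\dots\wedge du_j\quad\text{in the sense of distributions on }U.
\end{equation}

It is convenient to allow $j=0$. By convention, membership in $W^{1,0}$ means only measurability, and weak convergence in $W^{1,0}$ is an empty condition. Both $|Du|^0$ and the single minor of order zero equal $1$, so that $u^*\tau=\tau\circ u$.

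\subsection{Images of cubes}
The next lemma is a weak form of a result of Mal\'y and Martio \cite{MM}; compare its use in \cite{GH}. We give a short proof.

\begin{lemma}\label{lem:null}
Let $a\ge1$ be an integer and let $v\colon[0,1]^a\to\er^{a+1}$ be continuous and of class $W^{1,a}$. If $a\ge2$, assume that $v$ is H\"older continuous. Then $v([0,1]^a)$ is a null set in $\er^{a+1}$.
\end{lemma}

\begin{proof}
For $a=1$ the image is a rectifiable curve. Let $a\ge2$ and let $\gamma$ be the H\"older exponent. For a closed dyadic cube $P$, let $v_P$ be the mean of $v$ over $P$, and let $e_P$ be the maximum of $|v_{P'}-v_P|$ over the children $P'$ of $P$. If $P$ has generation $j$, then $e_P\le C2^{-j\gamma}$. Moreover, $e_P^a\le C\int_P|Dv|^a$ by the Poincar\'e inequality. So the sum of $e_P^{a+1}$ over generation $j$ is at most $C2^{-j\gamma}$.

Fix $j_0$, a point $x$, and nested dyadic cubes $P_j\ni x$ of generation $j$. The sequence $2^{j\gamma/2}e_{P_j}$ tends to zero, so it attains its maximum over $j\ge j_0$ at some index $l$. Then
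\[
 |v(x)-v_{P_l}|\le\sum_{j\ge l}e_{P_j}\le e_{P_l}\sum_{j\ge l}2^{-(j-l)\gamma/2}=Ce_{P_l}.
\]
Thus the image is covered by the closed balls with centres $v_P$ and radii $Ce_P$, where $P$ runs over the cubes of generation at least $j_0$. Their total volume is at most $C2^{-j_0\gamma}$, and $j_0$ is arbitrary.
\end{proof}

\subsection{Lorentz spaces}
For a function $G$ on a measure space $(X,\nu)$ and an integer $m\ge1$, set
\[
 \|G\|_{L^{m,1}(X)}=\int_0^\infty\nu(\{|G|>\lambda\})^{1/m}\,d\lambda.
\]
Then $L^{1,1}=L^1$, and $L^p$ embeds into $L^{m,1}$ if $p>m$ and $\nu(X)<\infty$. If $P\subset\er^m$ is a closed cube and $u$ is continuous and of class $W^{1,1}$ on $P$, then
\begin{equation}\label{eq:stein}
 \osc_Pu\le C(m)\|Du\|_{L^{m,1}(P)},
\end{equation}
see \cite{Ste,KKM}. This follows by the layer-cake formula from the estimates $|u(x)-u_P|\le C\int_P|Du(z)||x-z|^{1-m}\,dz$ and $\int_A|x-z|^{1-m}\,dz\le C|A|^{1/m}$.

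\section{A.e.-invertibility of the limit}

In this section $a,b\ge0$ are integers with $a+b=n-1$.

\begin{definition}
A homeomorphism $f$ of $\Omega$ onto $\Omega'$ with inverse $h$ is \emph{$(a,b)$-admissible} if $f\in W^{1,a}(\Omega,\rn)$, $h\in W^{1,b}(\Omega',\rn)$, and at least one of the following holds:
\begin{enumerate}
\item[(A)] $a\le1$, or $f\in W^{1,q}$ for some $q>a$, or $f$ is locally H\"older continuous;
\item[(B)] $b\le1$, or $h\in W^{1,p}$ for some $p>b$, or $h$ is locally H\"older continuous.
\end{enumerate}
\end{definition}

For a diffeomorphism, the following identity comes from the Stokes theorem and a change of variables. That computation involves minors of $Df$ of order $a+1$, which we do not control. Instead, we interpret both sides as the volume enclosed by the same hypersurface in $\er^{n+1}$.

\begin{prop}\label{prop:parts}
Let $f$ be an $(a,b)$-admissible homeomorphism with orientation $\kappa$ and inverse $h$. Then for all $\sigma\in\cD^b(\Omega)$ and $\tau\in\cD^a(\rn)$,
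\begin{equation}\label{eq:parts}
 (-1)^{b+1}\int_\Omega d\sigma\wedge f^*\tau=\kappa\int_{\Omega'}h^*\sigma\wedge d\tau.
\end{equation}
\end{prop}

\begin{proof}
Both sides depend only on the values of $\tau$ near the compact set $f(\spt\sigma)$, so we may assume that $\tau\in\cD^a(\Omega')$. Denote the coordinates in $\er^{n+1}=\er^{b+1}\times\er^{a+1}$ by $(s_0,\dots,s_b,t_0,\dots,t_a)$, and let
\[
 \alpha=s_0\,ds_1\wedge\dots\wedge ds_b,\qquad \beta=t_0\,dt_1\wedge\dots\wedge dt_a.
\]
Then $d\alpha\wedge d\beta$ is the volume form. By linearity, and after cutting off the coordinate functions, we may assume that $\sigma=\Phi^*\alpha$ and $\tau=\Psi^*\beta$ with $\Phi\in C_c^\infty(\Omega,\er^{b+1})$ and $\Psi\in C_c^\infty(\Omega',\er^{a+1})$. Put
\[
 V=\Psi\circ f,\qquad W=(\Phi,V),\qquad W'=W\circ h=(\Phi\circ h,\Psi).
\]
The mappings $W$ and $W'$ are continuous and compactly supported, and they have the same compact image $K\subset\er^{n+1}$. Let $V_\delta$ be the mollifications of $V$. As $\delta\to0$, they converge to $V$ uniformly, and also in $W^{1,a}$ if $a\ge1$.

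\step{Step 1. $K$ is a null set}
We assume (A); under (B) the same argument applies to $W'$. By the Sard theorem, for a.e.\ $s\in\er^{b+1}$ the set $N_s=\Phi^{-1}(s)$ is a compact smooth $a$-dimensional manifold, possibly empty. The section of $K$ over $s$ is $V(N_s)$. If $a=0$, it is finite.

Let $a\ge1$. If $V\in W^{1,q}$ with $q\ge a$, then $V|_{N_s}\in W^{1,q}(N_s)$ for a.e.\ $s$. Indeed, the coarea formula gives
\[
 \int_{\er^{b+1}}\int_{N_s}|DV_\delta-DV_{\delta'}|^q\,d\cH^a\,ds\le C\int_\Omega|DV_\delta-DV_{\delta'}|^q\,dx,
\]
so a rapidly converging sequence of mollifications is Cauchy in $W^{1,q}(N_s)$ for a.e.\ $s$. If $q>a$, then $V|_{N_s}$ is H\"older continuous by the Morrey inequality. Hence, in each case of (A), Lemma~\ref{lem:null} applies in finitely many charts and shows that $V(N_s)$ is null in $\er^{a+1}$ for a.e.\ $s$. By the Fubini theorem, $|K|=0$.

\step{Step 2. The index}
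For $U\in C_c(\Omega,\er^{n+1})$ let $\hat U(\lambda,x)=\lambda U(x)$ on $[0,1]\times\overline\Omega$. It maps the boundary of the cylinder into $U(\Omega)$, a set which contains $0$. We can therefore define
\[
 \ind(U,z)=\deg(\hat U,(0,1)\times\Omega,z),\qquad z\notin U(\Omega),
\]
and similarly for mappings on $\Omega'$. By excision, $\Omega$ can be replaced here by any open set compactly contained in $\Omega$ that contains $\spt U$. Since $\hat W=\hat W'\circ(\id\times f)$, the multiplication theorem for the degree gives
\begin{equation}\label{eq:index}
 \ind(W,z)=\kappa\ind(W',z)\qquad\text{for }z\notin K.
\end{equation}

If $U$ is smooth, then $|U(\Omega)|=0$. The degree formula and the Stokes theorem then yield
\begin{equation}\label{eq:volume}
 \int_{\er^{n+1}}\ind(U,z)\,dz=\int_{(0,1)\times\Omega}\det D\hat U=\int_\Omega U^*\omega
\end{equation}
for every smooth $n$-form $\omega$ on $\er^{n+1}$ with $d\omega=d\alpha\wedge d\beta$.

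Next, let $U_0$ and $U_1$ be smooth and $H(\lambda,x)=(1-\lambda)U_0(x)+\lambda U_1(x)$. The concatenation of $\hat U_0$ and $H$ has the same boundary values as $\hat U_1$. Thus $\ind(U_1,z)-\ind(U_0,z)=\deg(H,(0,1)\times\Omega,z)$ for a.e.\ $z$, and by the area formula
\begin{equation}\label{eq:cauchy}
 \int_{\er^{n+1}}|\ind(U_1,z)-\ind(U_0,z)|\,dz\le\int_{(0,1)\times\Omega}|\det DH|.
\end{equation}

\step{Step 3. Computing the volume in two ways}
Let $W_\delta=(\Phi,V_\delta)$, and take $U_0=W_\delta$, $U_1=W_{\delta'}$. Expanding the determinant along the column $\partial_\lambda H=(0,V_{\delta'}-V_\delta)$, we get
\[
 |\det DH|\le C\,|V_{\delta'}-V_\delta|\,|D\Phi|^{b+1}\bigl(|DV_\delta|+|DV_{\delta'}|\bigr)^a.
\]
By \eqref{eq:cauchy}, the functions $\ind(W_\delta,\cdot)$ are Cauchy in $L^1(\er^{n+1})$ as $\delta\to0$. For each $z\notin K$ we have $\ind(W_\delta,z)=\ind(W,z)$ once $\delta$ is small. By Step 1, their $L^1$-limit is therefore $\ind(W,\cdot)$. Using \eqref{eq:volume} with $\omega=(-1)^{b+1}d\alpha\wedge\beta$, we obtain
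\[
 \int_{\er^{n+1}}\ind(W,z)\,dz=\lim_{\delta\to0}(-1)^{b+1}\int_\Omega d\sigma\wedge V_\delta^*\beta=(-1)^{b+1}\int_\Omega d\sigma\wedge f^*\tau.
\]
For $W'$ we mollify $\Phi\circ h\in W^{1,b}$ instead, and take $\omega=\alpha\wedge d\beta$. The same argument gives
\[
 \int_{\er^{n+1}}\ind(W',z)\,dz=\int_{\Omega'}h^*\sigma\wedge d\tau.
\]
Now \eqref{eq:parts} follows from \eqref{eq:index} and Step 1.
\end{proof}

To pass to the limit in \eqref{eq:parts}, we need a parametrized version of the fact that a cycle of positive dimension and finite mass has no atoms.

\begin{lemma}\label{lem:graph}
Let $X,Y\subset\rn$ be open and $1\le j\le n$. Let $S_I$, indexed by the multi-indices of length $j$, be finite signed measures on $X\times Y$ such that
\begin{equation}\label{eq:cycle}
 \sum_I\int\zeta(x)\,(d\eta)_I(y)\,dS_I(x,y)=0\qquad\text{for all }\zeta\in C_c^\infty(X),\ \eta\in\cD^{j-1}(Y).
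\end{equation}
If $E\subset X$ is compact and $g\colon E\to Y$ is continuous, then every $|S_I|$ vanishes on the graph of $g$.
\end{lemma}

\begin{proof}
Extend $g$ to a continuous mapping $\rn\to\rn$, and let $X_0=X\cap g^{-1}(Y)$. Fix $I=(i_1<\dots<i_j)$, a function $\zeta\in C_c(X_0)$, and a function $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near the origin. For small $\delta>0$, consider the forms in the variable $y$ given by
\[
 \eta_x=\zeta(x)\,\chi\Bigl(\frac{y-g(x)}{\delta}\Bigr)\,(y_{i_1}-g_{i_1}(x))\,dy_{i_2}\wedge\dots\wedge dy_{i_j}.
\]
They belong to $\cD^{j-1}(Y)$ and depend continuously on $x$ in the $C^1$-norm. By a smooth partition of unity in $x$, the function $(x,y)\mapsto d\eta_x(y)$ is a uniform limit of finite sums $\sum_l\zeta_l(x)\,d\eta_{x_l}(y)$ with $\zeta_l\in C_c^\infty(X)$. So \eqref{eq:cycle} implies
\[
 \sum_L\int(d\eta_x)_L(y)\,dS_L(x,y)=0.
\]
The forms $d\eta_x(y)$ are bounded independently of $\delta$. As $\delta\to0$, they converge to $\zeta(x)\,dy_I$ if $y=g(x)$, and to zero otherwise. By dominated convergence,
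\[
 \int_{\{y=g(x)\}}\zeta(x)\,dS_I(x,y)=0\qquad\text{for all }\zeta\in C_c(X_0).
\]
The projection onto the first factor maps the graph of $g|_{X_0}$ homeomorphically onto $X_0$. Hence the restriction of $S_I$ to this graph is the zero measure.
\end{proof}

We can now prove the general invertibility statement.

\begin{thm}\label{thm:inv}
Let $f_k$ be $(a,b)$-admissible homeomorphisms of $\Omega$ onto $\Omega'$ with common orientation $\kappa$, and let $h_k=f_k^{-1}$. Assume that $f_k\to f$ a.e.\ and weakly in $W^{1,a}(\Omega,\rn)$, and that $h_k\to h$ a.e.\ and weakly in $W^{1,b}(\Omega',\rn)$. Then for a.e.\ $x\in R_f$,
\[
 f(x)\in R_h,\qquad h(f(x))=x,\qquad Dh(f(x))=(Df(x))^{-1},\qquad \sgn J_f(x)=\kappa.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:pieces}, we may take Borel representatives of $f$ and $h$, and it suffices to prove the claim a.e.\ on a regular piece $E$ of $f$.

\step{Step 1. Defect measures}
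Let $Z=\Omega\times\rn$. For $\theta\in C_c(Z)$, extended by zero, set
\begin{align*}
 S^k_{IJ}(\theta)&=\int_\Omega\bigl[\theta(x,f_k(x))M_{IJ}(Df_k)-\theta(x,f(x))M_{IJ}(Df)\bigr]\,dx,\\
 T^k_{IJ}(\theta)&=\int_{\Omega'}\bigl[\theta(h_k(y),y)M_{IJ}(Dh_k)-\theta(h(y),y)M_{IJ}(Dh)\bigr]\,dy.
\end{align*}
The minors have order $a$ in the first line and order $b$ in the second. These are bounded sequences of signed measures on $Z$. Along a subsequence they converge weakly$^*$ to finite measures $S_{IJ}$ and $T_{IJ}$. Put $\mu=\sum|S_{IJ}|+\sum|T_{IJ}|$. Writing \eqref{eq:parts} for $f_k$ and letting $k\to\infty$, we obtain
\begin{equation}\label{eq:defect}
\begin{aligned}
 &\Bigl|(-1)^{b+1}\int_\Omega d\sigma\wedge f^*\tau-\kappa\int_{\Omega'}h^*\sigma\wedge d\tau\Bigr|\\
 &\qquad\qquad\le C\int_Z\bigl(|d\sigma(x)||\tau(y)|+|\sigma(x)||d\tau(y)|\bigr)\,d\mu(x,y)
\end{aligned}
\end{equation}
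for all $\sigma\in\cD^b(\Omega)$ and $\tau\in\cD^a(\rn)$.

\step{Step 2. $\mu(\Gamma_E)=0$}
We begin with $T_{IJ}$. If $b=0$, this measure is zero by dominated convergence. Let $b\ge1$ and $\eta=\eta_1\,d\eta_2\wedge\dots\wedge d\eta_b$ with $\eta_i\in C_c^\infty(\Omega)$. Since $h_k$ is a homeomorphism onto $\Omega$, the function $\eta_i\circ h_k$ has compact support in $\Omega'$. Its extension by zero, $u_i^k$, thus lies in $W^{1,b}(\rn)$.

The functions $u_i^k$ converge boundedly and a.e.\ to the zero extension $u_i$ of $\eta_i\circ h$. The factors $D\eta_i(h_k)$ also converge boundedly and a.e., so
\[
 Du_i^k=\mathbf 1_{\Omega'}\,D\eta_i(h_k)Dh_k\wto\mathbf 1_{\Omega'}\,D\eta_i(h)Dh\quad\text{in }L^b(\rn).
\]
For $b=1$ we use here the Egorov theorem and the equi-integrability of weakly convergent sequences in $L^1$. Hence $u_i^k\wto u_i$ in $W^{1,b}(\rn)$. By \eqref{eq:minors},
\[
 \mathbf 1_{\Omega'}\,h_k^*d\eta\to\mathbf 1_{\Omega'}\,h^*d\eta\quad\text{in the sense of distributions on }\rn.
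\]
By linearity this holds for every $\eta\in\cD^{b-1}(\Omega)$. Taking the coefficient of $dy_J$, we get
\[
 \sum_I\int\zeta(y)\,(d\eta)_I(x)\,dT_{IJ}(x,y)=0\qquad\text{for all }\zeta\in C_c^\infty(\rn).
\]
With the two variables interchanged, $\Gamma_E$ is the graph of the continuous mapping $(f|_E)^{-1}\colon f(E)\to\Omega$. So Lemma~\ref{lem:graph} gives $|T_{IJ}|(\Gamma_E)=0$.

The argument for $S_{IJ}$ needs no extension. If $a=0$, this measure is zero. If $a\ge1$, then $\eta_i\circ f_k\wto\eta_i\circ f$ in $W^{1,a}(\Omega)$ for $\eta_i\in C_c^\infty(\rn)$. By \eqref{eq:minors}, for each $J$ the family $(S_{IJ})_I$ satisfies \eqref{eq:cycle} with $X=\Omega$ and $Y=\rn$. Lemma~\ref{lem:graph}, applied to $f|_E$, gives $|S_{IJ}|(\Gamma_E)=0$.

\step{Step 3. Blow-up}
For $x_0\in E$ write $y_0=f(x_0)$, $z_0=(x_0,y_0)$, $A=Df(x_0)$, and
\[
 F_r(x)=\frac{f(x_0+rx)-y_0}{r}.
\]
By approximate differentiability, $F_r$ converges locally in measure to the linear map $A$ as $r\to0$. For a.e.\ $x_0\in E$ we also have $\mu(B(z_0,r))=o(r^n)$, by Step 2 and \eqref{eq:density}. If $a\ge1$, then for a.e.\ $x_0$ we have $DF_r\to A$ in $L^a_{\rm loc}$, by the Lebesgue differentiation theorem. Fix a point $x_0$ with these properties.

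Choose $\sigma\in\cD^b(\rn)$ with $d\sigma\not\equiv0$. Since $A$ is invertible, there is $\tau\in\cD^a(\rn)$ such that $A^*\tau$ is the Hodge dual of $d\sigma$. Then $\int d\sigma\wedge A^*\tau=\int|d\sigma|^2>0$. Let
\[
 \sigma_r=\sum_I\sigma_I\Bigl(\frac{x-x_0}{r}\Bigr)dx_I,\qquad \tau_r=\sum_I\tau_I\Bigl(\frac{y-y_0}{r}\Bigr)dy_I.
\]
For small $r$ these forms can be used in \eqref{eq:defect}, and the right-hand side is at most $Cr^{-1}\mu(B(z_0,Cr))=o(r^{n-1})$. Furthermore,
\[
 r^{1-n}\int_\Omega d\sigma_r\wedge f^*\tau_r=\int d\sigma\wedge F_r^*\tau\longrightarrow\int d\sigma\wedge A^*\tau.
\]
Consequently,
\begin{equation}\label{eq:blowup}
\begin{aligned}
 \lim_{r\to0}r^{1-n}\int_{\Omega'}h^*\sigma_r\wedge d\tau_r
 &=\kappa(-1)^{b+1}\int d\sigma\wedge A^*\tau\\
 &=\kappa\,\sgn(\det A)\int(A^{-1})^*\sigma\wedge d\tau\ne0,
\end{aligned}
\end{equation}
where the second equality follows from the Stokes theorem and a linear change of variables.

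\step{Step 4. $h(f(x))=x$ a.e.\ on $E$}
Suppose that there is a compact set $E_0\subset E$ with $|E_0|>0$ such that each $x\in E_0$ satisfies either $f(x)\notin\Omega'$ or $h(f(x))\ne x$. Define a finite Borel measure on $\er^{2n}$ by
\[
 \nu(P)=\int_{\{y\in\Omega':\,(h(y),y)\in P\}}|Dh|^b\,dy.
\]
No point $(h(y),y)$ with $y\in\Omega'$ lies in $\Gamma_{E_0}$, so $\nu(\Gamma_{E_0})=0$. By \eqref{eq:density}, for a.e.\ $x_0\in E_0$,
\[
 \Bigl|\int_{\Omega'}h^*\sigma_r\wedge d\tau_r\Bigr|\le\frac Cr\,\nu(B(z_0,Cr))=o(r^{n-1}).
\]
This contradicts \eqref{eq:blowup}. Hence $f(x)\in\Omega'$ and $h(f(x))=x$ for a.e.\ $x\in E$.

\step{Step 5. The derivative and its sign}
Let $g$ be the diffeomorphism that agrees with $f$ on $E$. Both $g$ and $g^{-1}$ preserve null sets. By Step 4, $h=g^{-1}$ a.e.\ on $g(E)$. Therefore $h$ is approximately differentiable with $Dh=D(g^{-1})$ a.e.\ on $g(E)$. Thus $f(x)\in R_h$ and $Dh(f(x))=(Df(x))^{-1}$ for a.e.\ $x\in E$.

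It follows that for a.e.\ $x_0\in E$ the mappings $H_r(y)=(h(y_0+ry)-x_0)/r$ converge to $A^{-1}$ locally in measure, and that $DH_r\to A^{-1}$ in $L^b_{\rm loc}$ if $b\ge1$. The limit in \eqref{eq:blowup} then equals
\[
 \lim_{r\to0}\int H_r^*\sigma\wedge d\tau=\int(A^{-1})^*\sigma\wedge d\tau.
\]
Comparing the two values, we get $\sgn\det A=\kappa$.
\end{proof}

\section{Differentiability}

In this section $m=n-1$. We bound the oscillation of a homeomorphism and of its inverse by finite measures, because such bounds survive in the limit. Estimates of this type for a single mapping go back to \cite{HKM,Onn00,Onn06}, and the construction of the weight follows an idea of \cite{KKM}. In the plane, weak$^*$ limits of energy measures are used in a similar way in \cite{Pet}.

\begin{lemma}\label{lem:osc}
Let $f$ be a homeomorphism of $\Omega$ onto $\Omega'$ such that $h=f^{-1}\in W^{1,1}(\Omega',\rn)$ and $N:=\|Dh\|_{L^{m,1}(\Omega')}<\infty$. Then there is a Borel function $w\ge0$ with $\int_{\Omega'}w=N^m$ such that
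\begin{align}
 \bigl(\osc_{Q(y,r)}h\bigr)^m&\le\frac Cr\int_{Q(y,2r)}w&&\text{if }\overline{Q(y,2r)}\subset\Omega',\label{eq:osch}\\
 \osc_{Q(x,r)}f&\le\frac C{r^m}\int_{f(Q(x,2r))}w&&\text{if }\overline{Q(x,2r)}\subset\Omega.\label{eq:oscf}
\end{align}
The constant $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $L\in(0,\infty]$ be the essential supremum of $|Dh|$, and let $G\le L$ be a finite Borel representative of $|Dh|$. The function $\rho(\lambda)=|\{G>\lambda\}|$ is positive on $(0,L)$. Set
\[
 w(y)=N^{m-1}\int_0^{G(y)}\rho(\lambda)^{\frac1m-1}\,d\lambda.
\]
The Fubini theorem gives $\int_{\Omega'}w=N^m$. For a Borel set $P\subset\Omega'$ contained in a hyperplane, let $\rho_P(\lambda)=\cH^m(P\cap\{G>\lambda\})$. By the H\"older inequality,
\begin{equation}\label{eq:weight}
 \|G\|^m_{L^{m,1}(P)}=\Bigl(\int_0^L\rho_P^{\frac1m}\Bigr)^m\le\Bigl(\int_0^L\rho^{\frac1m}\Bigr)^{m-1}\int_0^L\rho_P\,\rho^{\frac1m-1}=\int_Pw\,d\cH^m.
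\end{equation}

Since $h$ is a homeomorphism, $\osc_{Q(y,r)}h\le\osc_{\partial Q(y,t)}h$ for $r<t<2r$. For a.e.\ such $t$ we can apply \eqref{eq:stein} and \eqref{eq:weight} on each face of the connected set $\partial Q(y,t)$. This gives
\[
 \bigl(\osc_{Q(y,r)}h\bigr)^m\le C\int_{\partial Q(y,t)}w\,d\cH^m,
\]
and integration in $t$ yields \eqref{eq:osch}.

To prove \eqref{eq:oscf}, take $\chi\in C_c^\infty(Q(x,2r))$ with $\chi=1$ on $Q(x,r)$ and $|D\chi|\le C/r$. Put $U=f(Q(x,2r))$. The function $u=\chi\circ h$, extended by zero, belongs to $C_c(\rn)\cap W^{1,1}(\rn)$, and $|Du|\le Cr^{-1}G\mathbf 1_U$. The set $f(Q(x,r))$ is connected, so its projection to some coordinate axis, say the $i$-th, is an interval of length at least $n^{-1/2}\osc_{Q(x,r)}f$. For each $t$ in this interval, $u$ takes both values $0$ and $1$ on the hyperplane $\{y_i=t\}$. For a.e.\ such $t$, we apply \eqref{eq:stein} on a large cube in this hyperplane and then use \eqref{eq:weight} to get
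\[
 1\le\frac C{r^m}\int_{U\cap\{y_i=t\}}w\,d\cH^m.
\]
Integration in $t$ yields \eqref{eq:oscf}.
\end{proof}

As in \cite{DM}, for a bounded measurable mapping $f$ we use the representative
\[
 \tilde f(x)=\limsup_{r\to0^+}\frac1{|B(x,r)|}\int_{B(x,r)}f(z)\,dz,
\]
where the upper limit is taken in each coordinate.

\begin{thm}\label{thm:diff}
Let $f_k$ be homeomorphisms of $\Omega$ onto $\Omega'$ whose inverses $h_k\in W^{1,1}(\Omega',\rn)$ satisfy $\sup_k\|Dh_k\|_{L^{m,1}(\Omega')}<\infty$. If $f_k\to f$ and $h_k\to h$ a.e., then $\tilde f$ and $\tilde h$ are differentiable a.e.
\end{thm}

\begin{proof}
Let $w_k$ be the weights from Lemma~\ref{lem:osc}. Define Borel measures on $\Omega$ and $\Omega'$, respectively, by
\[
 \nu_k(P)=\int_{f_k(P)}w_k,\qquad \nu_k'(P)=\int_Pw_k.
\]
Their masses are bounded, so along a subsequence they converge weakly$^*$ to finite measures $\nu$ and $\nu'$. For compact sets $P$ we have $\limsup_k\nu_k(P)\le\nu(P)$, and similarly for $\nu'$.

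Letting $k\to\infty$ in \eqref{eq:oscf} and \eqref{eq:osch} bounds the essential oscillations of $f$ and $h$ on small cubes. On an open cube, each coordinate of $\tilde f$ lies between the essential infimum and the essential supremum of the corresponding coordinate of $f$. The same is true for $\tilde h$. Hence, for all $x\in\Omega$, $y\in\Omega'$, and small $r$,
\[
 \frac{\osc_{Q(x,r)}\tilde f}{r}\le C\,\frac{\nu\bigl(\overline{Q(x,2r)}\bigr)}{r^n},\qquad
 \biggl(\frac{\osc_{Q(y,r)}\tilde h}{r}\biggr)^{m}\le C\,\frac{\nu'\bigl(\overline{Q(y,2r)}\bigr)}{r^n}.
\]
By the differentiation theorem for measures, the right-hand sides stay bounded as $r\to0$ for a.e.\ $x$ and a.e.\ $y$. The Stepanov theorem \cite[3.1.9]{Fed} now gives the claim.
\end{proof}

\section{Sharpness of the exponents}

We triangulate the boundary of the cube finely. In the angular variable, $f_k$ will send most points close to a low-dimensional skeleton, while $f_k^{-1}$ sends most points close to the dual skeleton. The two limits then record the radial displacement on different sets, and these displacements can be chosen independently. Retractions onto a skeleton that are singular on the dual skeleton are a standard tool for Sobolev mappings, see \cite{HL}. We use a group of homeomorphisms that approximate them.

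\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $l=\lfloor q\rfloor+1$. Then $q<l$ and $p<n-l$. After increasing $p$ and $q$ slightly, we may assume that
\[
 1<q<l,\qquad 1<p<n-l.
\]
Let $k\ge2$. The constants below do not depend on $k$.

\step{Step 1. The triangulation}
Divide $\Sigma=\partial[-1,1]^n$ into a grid of $(n-1)$-dimensional cubes of side $2/k$, and take the barycentric subdivision of this cubical complex. Every $(n-1)$-simplex has vertices $v_1,\dots,v_n$, where $v_i$ is the centre of a cell of dimension $i-1$. All these simplices are congruent to one fixed simplex scaled by $1/k$.

The barycentric coordinates $\lambda_1,\dots,\lambda_n$ agree on common faces. They are therefore Lipschitz functions on $\Sigma$, with $|D\lambda_i|\le Ck$. Put
\[
 \alpha=\lambda_1+\dots+\lambda_l,\qquad\beta=\lambda_{l+1}+\dots+\lambda_n=1-\alpha.
\]
In each simplex, the sets $\{\alpha<t\}$ and $\{\beta<t\}$ have relative measure at most $Ct^l$ and $Ct^{n-l}$, respectively. Hence
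\begin{equation}\label{eq:integrable}
 \int_\Sigma\bigl(\alpha^{-q}+\beta^{-p}\bigr)\,d\cH^{n-1}\le C.
\end{equation}

\step{Step 2. The angular mappings}
For $s>0$ define $u_s\colon\Sigma\to\Sigma$ on each simplex by
\[
 u_s=\frac{\sum_{i\le l}\lambda_iv_i+s\sum_{i>l}\lambda_iv_i}{\alpha+s\beta}.
\]
The definitions agree on common faces, and $(s,\xi)\mapsto u_s(\xi)$ is locally Lipschitz on $(0,\infty)\times\Sigma$. We have $u_1=\id$ and $u_s\circ u_{s'}=u_{ss'}$. So $u_s$ is bi-Lipschitz, with inverse
\[
 u_s^{-1}=u_{1/s}=\frac{s\sum_{i\le l}\lambda_iv_i+\sum_{i>l}\lambda_iv_i}{s\alpha+\beta}.
\]
Each simplex is mapped onto itself, so $|u_s(\xi)-\xi|\le C/k$ for all $s>0$.

Let $0<s\le1$. Each barycentric coordinate of $u_s$ is a quotient $P/R$, where $R=\alpha+s\beta\ge\alpha$ and $0\le P\le R$. The derivatives of $P$ and $R$ in $\xi$ are bounded by $Ck$, and their derivatives in $s$ are bounded by $1$. Thus $|D_\xi(P/R)|\le Ck/\alpha$ and $|\partial_s(P/R)|\le2/\alpha$. The same holds for $u_s^{-1}$ with $\beta$ in place of $\alpha$. Since the simplices have diameter at most $C/k$, we conclude that a.e.
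\begin{equation}\label{eq:angular}
 |D_\xi u_s|+k|\partial_su_s|\le\frac C\alpha,\qquad |D_\xi (u_s^{-1})|+k|\partial_s(u_s^{-1})|\le\frac C\beta\qquad(0<s\le1).
\end{equation}

For $0<\delta<1$ consider the functions
\[
 \varphi=\beta\circ u_\delta=\frac{\delta\beta}{\alpha+\delta\beta},\qquad
 \psi=\varphi\circ u_{\delta^2}^{-1}=\beta\circ u_{1/\delta}=\frac{\beta}{\delta\alpha+\beta},
\]
with values in $[0,1]$. They satisfy $|D\varphi|\le Ck/\alpha$ and $|D\psi|\le Ck/\beta$. For fixed $k$, the functions $\varphi$, $D\varphi$, $1-\psi$, and $D\psi$ tend to zero a.e.\ as $\delta\to0$. By \eqref{eq:integrable} and dominated convergence, we can choose $\delta=\delta_k$ so that the corresponding functions satisfy
\begin{equation}\label{eq:small}
 \|\varphi_k\|_{W^{1,q}(\Sigma)}+\|1-\psi_k\|_{W^{1,p}(\Sigma)}\le\frac1k.
\end{equation}

\step{Step 3. The homeomorphisms}
Let $t_k=1-1/k$. For $c\in[0,1]$, the function
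\[
 \rho_k(t,c)=t+\frac c2\,t\,(t_k-t)
\]
maps $[0,t_k]$ onto itself, and $\frac12\le\partial_t\rho_k\le\frac32$. Let $\vartheta_k(\cdot,c)$ be its inverse. Then $|\partial_t\vartheta_k|\le2$, and $\rho_k$, $\vartheta_k$, $|\partial_c\rho_k|$, $|\partial_c\vartheta_k|$ are all bounded by $2t$. Let $s_k$ be the affine function with $s_k(t_k)=\delta_k^2$ and $s_k(1)=1$, so that $|s_k'|\le k$. For $\xi\in\Sigma$ define
\[
 f_k(t\xi)=\begin{cases}\rho_k(t,\varphi_k(\xi))\,u_{\delta_k^2}(\xi),&0\le t\le t_k,\\ t\,u_{s_k(t)}(\xi),&t_k\le t\le1.\end{cases}
\]
This is a bijection of $\overline\Omega$ onto itself, with inverse
\[
 f_k^{-1}(t\xi)=\begin{cases}\vartheta_k(t,\psi_k(\xi))\,u_{\delta_k^2}^{-1}(\xi),&0\le t\le t_k,\\ t\,u_{s_k(t)}^{-1}(\xi),&t_k\le t\le1.\end{cases}
\]
In the coordinates $x=t\xi$ we have $dx=t^{n-1}\,dt\,d\cH^{n-1}(\xi)$, and $|DF|\le C(|\partial_tF|+t^{-1}|D_\xi F|)$ a.e.\ for a mapping $F$ that is Lipschitz in $(t,\xi)$. It follows that each $f_k$ is bi-Lipschitz. It equals the identity on $\Sigma$, so it is sense-preserving and $J_{f_k}>0$ a.e.

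\step{Step 4. The limits}
By \eqref{eq:angular} and the bounds in Step 3,
\[
 |Df_k(t\xi)|\le C\Bigl(\frac1{\alpha(\xi)}+|D\varphi_k(\xi)|\Bigr),\qquad
 |Df_k^{-1}(t\xi)|\le C\Bigl(\frac1{\beta(\xi)}+|D\psi_k(\xi)|\Bigr).
\]
In view of \eqref{eq:integrable} and \eqref{eq:small}, the sequence $f_k$ is bounded in $W^{1,q}$, and the sequence $f_k^{-1}$ is bounded in $W^{1,p}$.

The angular mappings converge uniformly to the identity, while $\varphi_k\to0$ and $\psi_k\to1$ in measure. Therefore $f_k\to\id$ and $f_k^{-1}\to h$ in measure, where $h$ is the inverse of the mapping
\[
 t\xi\mapsto\bigl(t+\tfrac12t(1-t)\bigr)\xi.
\]
Since $p,q>1$, we obtain \eqref{eq:conv} with $f=\id$. The mapping $h$ is bi-Lipschitz and equals the identity on $\Sigma$, so $J_h>0$ a.e. Finally, $h(t\xi)\ne t\xi$ whenever $0<t<1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lorentz} and of Corollary \ref{cor:sobolev}}

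In both theorems we may pass to a subsequence such that $f_k\to f$ and $f_k^{-1}\to h$ a.e., and all the $f_k$ have the same orientation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:range}, there are integers $0\le a\le q$ and $0\le b\le p$ with $a+b=n-1$. If $p+q>n-1$, then $q>a$ or $p>b$. If $p+q=n-1$, then $a=q$ and $b=p$, and either one of these equals $1$ or the H\"older assumption is in force. In every case the $f_k$ are $(a,b)$-admissible, and their inverses are $(b,a)$-admissible.

Since the domains are bounded, \eqref{eq:conv} implies weak convergence in $W^{1,a}$ and $W^{1,b}$, respectively. All the assertions now follow from Theorem~\ref{thm:inv}, applied once to $f_k$ and once to $f_k^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}]
Differentiability follows from Theorem~\ref{thm:diff}. The mappings $f_k$ are $(0,n-1)$-admissible, and their inverses are $(n-1,0)$-admissible. Applying Theorem~\ref{thm:inv} to both sequences shows that $f$ and $h$ form an inverse pair.
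\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sobolev}]
After interchanging $f_k$ and $f_k^{-1}$ if necessary, we have $n=2$ or $p>n-1$. In both cases $L^p(\Omega')$ embeds into $L^{n-1,1}(\Omega')$, and $f_k^{-1}\wto h$ in $W^{1,n-1}$. By the Rellich theorem on balls, $f_k\to f$ in measure. So Theorem~\ref{thm:lorentz} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{BHM} O.~Bouchala, S.~Hencl, and A.~Molchanova. Injectivity almost everywhere for weak limits of Sobolev homeomorphisms. \emph{J. Funct. Anal.}, 279(7):108658, 2020.

\bibitem{BHZ} O.~Bouchala, S.~Hencl, and Z.~Zhu. Weak limits of Sobolev homeomorphisms are one to one. arXiv:2409.01260.

\bibitem{Cal} A.~P. Calder\'on. On the differentiability of absolutely continuous functions. \emph{Riv. Mat. Univ. Parma}, 2:203--213, 1951.

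\bibitem{CDH} D.~Campbell, A.~Dole\v{z}alov\'a, and S.~Hencl. Mission $p<n-1$: Possible -- Nonlinear Elasticity beyond conventional limits. arXiv:2506.07543.

\bibitem{Ces} L.~Cesari. Sulle funzioni assolutamente continue in due variabili. \emph{Ann. Scuola Norm. Super. Pisa Cl. Sci. (2)}, 10:91--101, 1941.

\bibitem{CHM} M.~Cs\"ornyei, S.~Hencl, and J.~Mal\'y. Homeomorphisms in the Sobolev space $W^{1,n-1}$. \emph{J. Reine Angew. Math.}, 644:221--235, 2010.

\bibitem{Dac} B.~Dacorogna. \emph{Direct methods in the calculus of variations}. Second edition, Springer, 2008.

\bibitem{DM} A.~Dole\v{z}alov\'a and A.~Molchanova. Differentiability almost everywhere of weak limits of bi-Sobolev homeomorphisms. arXiv:2302.07578.

\bibitem{Fed} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem{FG} I.~Fonseca and W.~Gangbo. \emph{Degree theory in analysis and applications}. Oxford University Press, 1995.

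\bibitem{GL} F.~W. Gehring and O.~Lehto. On the total differentiability of functions of a complex variable. \emph{Ann. Acad. Sci. Fenn. Ser. A I}, 272, 1959.

\bibitem{GMS} M.~Giaquinta, G.~Modica, and J.~Sou\v{c}ek. \emph{Cartesian currents in the calculus of variations I}. Springer, 1998.

\bibitem{GH} P.~Goldstein and P.~Haj\l asz. Jacobians of $W^{1,p}$ homeomorphisms, case $p=[n/2]$. arXiv:1812.11888.

\bibitem{HL} F.~Hang and F.~Lin. Topology of Sobolev mappings, II. \emph{Acta Math.}, 191:55--107, 2003.

\bibitem{HKM} S.~Hencl, P.~Koskela, and J.~Mal\'y. Regularity of the inverse of a Sobolev homeomorphism in space. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 136:1267--1285, 2006.

\bibitem{HM} S.~Hencl and J.~Mal\'y. Jacobians of Sobolev homeomorphisms. \emph{Calc. Var. Partial Differential Equations}, 38:233--242, 2010.

\bibitem{HO} S.~Hencl and J.~Onninen. Jacobian of weak limits of Sobolev homeomorphisms. \emph{Adv. Calc. Var.}, 11(1):65--73, 2018.

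\bibitem{KKM} J.~Kauhanen, P.~Koskela, and J.~Mal\'y. On functions with derivatives in a Lorentz space. \emph{Manuscripta Math.}, 100:87--101, 1999.

\bibitem{MM} J.~Mal\'y and O.~Martio. Lusin's condition (N) and mappings of the class $W^{1,n}$. \emph{J. Reine Angew. Math.}, 458:19--36, 1995.

\bibitem{MS} S.~M\"uller and S.~Spector. An existence theory for nonlinear elasticity that allows for cavitation. \emph{Arch. Ration. Mech. Anal.}, 131(1):1--66, 1995.

\bibitem{Onn00} J.~Onninen. Differentiability of monotone Sobolev functions. \emph{Real Anal. Exchange}, 26(2):761--772, 2000/01.

\bibitem{Onn06} J.~Onninen. Regularity of the inverse of spatial mappings with finite distortion. \emph{Calc. Var. Partial Differential Equations}, 26(3):331--341, 2006.

\bibitem{Pet} J.~Petr. Jacobians of BV homeomorphisms and their weak-$*$ limits. arXiv:2609.11502.

\bibitem{Ste} E.~M. Stein. Editor's note: the differentiability of functions in $\rn$. \emph{Ann. of Math. (2)}, 113:383--385, 1981.

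\bibitem{Vai} J.~V\"ais\"al\"a. Two new characterizations for quasiconformality. \emph{Ann. Acad. Sci. Fenn. Ser. A I}, 362, 1965.

\bibitem{VP} S.~K. Vodopyanov and S.~V. Pavlov. Functional properties of limits of Sobolev homeomorphisms with integrable distortion. \emph{J. Math. Sci.}, 286(3):322--342, 2024.

\end{thebibliography}

\end{document}
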